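# A short proof of mixing for permutations with restricted movement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A\subset\mathbb Z^d$ be a finite set with at least two points. Schmidt and Strasser proved that the permutations of $\mathbb Z^d$ with displacements in $A$ form a topologically mixing shift if and only if $A$ is not collinear. We give a short, self-contained proof. If two patterns cannot be glued, then some connected set violates Hall's marriage condition. Counting lattice lines shows that this set is too small to reach both patterns, yet neither pattern alone can cause a violation. The proof also gives mixing of all orders, with a gap that depends only on $A$ and the number of prescribed sites.

## 1. Introduction

For a finite nonempty set $A\subset\mathbb Z^d$, let $\Pi_A$ be the set of permutations $\pi$ of $\mathbb Z^d$ such that $\pi(x)-x\in A$ for all $x$. The displacement functions $\omega_x=\pi(x)-x$ form a subshift $\Omega_A\subset A^{\mathbb Z^d}$.

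As in [SS], we call $\Omega_A$ *mixing* if, for all finite $V,V'\subset\mathbb Z^d$, all but finitely many $n\in\mathbb Z^d$ have the following property: for any $\pi,\pi'\in\Pi_A$, some element of $\Pi_A$ agrees with $\pi$ on $V$ and with $\pi'$ on $V'+n$. We call $A$ *collinear* if $A-A$ lies in a one-dimensional subspace of $\mathbb R^d$.

Our subject is the main multidimensional result of Schmidt and Strasser.

**Theorem 1** ([SS, Theorem 5.6]). *Let $A\subset\mathbb Z^d$ be finite with $|A|\ge2$. Then $\Omega_A$ is mixing if and only if $A$ is not collinear.*

The condition $|A|\ge2$ is not stated in [SS], but it is needed. If $|A|=1$, then $\Omega_A$ is a single point and is trivially mixing.

### Previous work

The proof in [SS] is the only proof of Theorem 1 for general $A$ that I know. It moves a vertex of the convex hull of $A$ to the origin, then chooses an extremal ray and a separating hyperplane. An induction reroutes the forward orbits through a pattern so that they stay in a slab. This is repeated for the backward orbits and for other extremal rays. The construction is given in detail for $A=\{(0,0),(1,0),(0,1)\}$ in [SS, Example 5.5], and is then adapted to general $A$. The converse uses the index invariant of the one-dimensional theory [SS, Lemma 2.3, Proposition 5.1, Corollary 5.4].

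Elimelech [E] identified restricted permutations with perfect matchings of a bipartite graph and used this to compute entropies. We use the same graph. Chandgotia, Sheffield and Wolfram [CSW] used Hall's theorem to patch three-dimensional domino tilings that have the same mean current. The general strategy of gluing matchings by excluding a Hall violator is therefore not new.

### What is new

We obtain mixing from the following stronger statement. Distances are in the maximum norm, and $\delta=\operatorname{diam}A$.

**Theorem 2.** *Suppose that $A$ is not collinear. Let $V_1,\dots,V_r\subset\mathbb Z^d$ be finite nonempty sets with $k$ points in total, at mutual distances greater than $k^2\delta$. Then for any $\pi_1,\dots,\pi_r\in\Pi_A$, some $\pi\in\Pi_A$ agrees with $\pi_i$ on $V_i$ for every $i$.*

The case $r=2$ gives the "if" part of Theorem 1, and general $r$ gives topological mixing of all orders. The proof needs no convex geometry and no description of orbits, and it treats all $A$ and $d$ at once. Our proof of the converse needs no invariant. The only outside fact used is König's lemma: an infinite, locally finite rooted tree has an infinite branch.

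Section 2 contains the entire proof of Theorems 1 and 2. The later sections are supplements. Section 3 reduces the gap in Theorem 2. Section 4 gives short proofs of the other three numbered theorems of [SS], and strengthens their entropy monotonicity result to concavity.

## 2. Proof of Theorems 1 and 2

Write $N(S)$ for the set of neighbours of a set $S$ in a graph. The following lemma is a classical form of Hall's marriage theorem [H]. We include the usual alternating-path proof.

**Lemma 3.** *Suppose a locally finite bipartite graph has a matching that misses only finitely many vertices, but has no perfect matching. Then one side contains a finite set $S$ such that $|N(S)|<|S|$ and $S\cup N(S)$ is connected.*

*Proof.* Take a matching $M$ that misses as few vertices as possible, and let $x$ be a missed vertex. Consider the simple paths from $x$ whose edges lie alternately outside and inside $M$. None of them is infinite or ends at another missed vertex, since switching $M$ along such a path would leave fewer vertices missed. By König's lemma there are only finitely many of these paths.

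Let $S$ and $T$ be the sets of vertices they visit on the side of $x$ and on the other side, respectively. Then $S\cup T$ is connected. A neighbour of $s\in S$ either lies on a given alternating path to $s$ or extends it, so $N(S)=T$. Finally, $M$ matches $T$ into $S\setminus\{x\}$, so $|T|<|S|$. ∎

**Proof of Theorem 2.** Put $W_i=\pi_i(V_i)$, $V=\bigcup V_i$ and $W=\bigcup W_i$. The sets $W_i$ are at mutual distances greater than $(k^2-1)\delta$. In particular they are disjoint, so the $\pi_i$ together define a bijection $V\to W$.

Form the bipartite graph with left side $\mathbb Z^d\setminus V$ and right side $\mathbb Z^d\setminus W$, joining $x$ on the left to $y$ on the right when $y-x\in A$. A perfect matching extends our bijection to the required $\pi$. Suppose there is none. Translation by any $a\in A$ gives a matching that misses finitely many vertices, so Lemma 3 provides a set $S$.

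We may assume that $S$ is on the left. Otherwise the argument below applies with $-A$ and $\pi_i^{-1}$, and with the roles of $V_i$ and $W_i$ exchanged. Thus
$$
|(S+A)\setminus W|<|S|,\qquad\text{and so}\qquad |S+A|<|S|+k. \tag{1}
$$

*Step 1: $S$ is small.* Choose non-collinear $a,b,c\in A$. On each line parallel to $b-a$ that meets $S$, take the last point $s$ of $S$ in the direction $b-a$. Then $s+b$ lies in $(S+A)\setminus(S+a)$, which has fewer than $k$ points by (1). So $S$ meets fewer than $k$ lines parallel to $b-a$. Likewise it meets fewer than $k$ lines parallel to $c-a$. Two non-parallel lines share at most one point, so
$$|S|\le(k-1)^2.$$

*Step 2: $S$ reaches at most one pattern.* Two points of $S$ with a common neighbour are within distance $\delta$. Since $S\cup N(S)$ is connected,
$$\operatorname{diam}(S+A)\le |S|\,\delta\le(k^2-1)\delta .$$
Hence there is an $i$ such that $S+A$ misses every $W_j$ with $j\ne i$.

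*Step 3: one pattern cannot cause a violation.* Since $S$ is disjoint from $V_i$, the permutation $\pi_i$ maps $S$ injectively into $(S+A)\setminus W_i=(S+A)\setminus W$. This contradicts (1). ∎

**Proof of Theorem 1.** If $A$ is not collinear, apply Theorem 2 to $V$ and $V'+n$ for large $\|n\|$.

Now let $A$ be collinear. Composing all permutations with a fixed translation does not affect mixing. So we may assume
$$\{0,Kv\}\subset A\subset\{0,v,2v,\dots,Kv\}$$
for some nonzero $v\in\mathbb Z^d$ and some $K\ge1$. The preimage of $jv$ under any $\pi\in\Pi_A$ is one of $(j-K)v,\dots,(j-1)v,jv$. If $\pi$ fixes the first $K$ of these points, it must therefore fix $jv$.

By induction, any $\pi\in\Pi_A$ that agrees with the identity on $\{v,\dots,Kv\}$ fixes $jv$ for all $j\ge1$. It cannot agree at any of these points with translation by $Kv$, which also belongs to $\Pi_A$. So $\Omega_A$ is not mixing. ∎

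## 3. A smaller gap

Let $\partial V$ be the set of points of $V$ within distance $\delta$ of $\mathbb Z^d\setminus V$.

**Proposition 4.** *Theorem 2 remains true with $k^2\delta$ replaced by $Cm$, where $m=\sum_i|\partial V_i|$ and $C$ depends only on $A$.*

Thus two cubes of side $n$ can be glued across a gap $O(n^{d-1})$. In the plane this is linear for every non-collinear $A$. The bound in [SS, Example 5.5] is quadratic.

*Proof.* We will take $C\ge2\delta$, so the $W_i$ are disjoint. Suppose gluing fails, and obtain $S$ as before. Let $x\in V_i$.

- If $S$ is on the left and $\pi_i(x)\in s+A$ with $s\in S$, then $x$ is within $\delta$ of $s\notin V_i$.
- If $S$ is on the right and $x\in s-A$ with $s\in S$, then $x$ is within $\delta$ of $\pi_i^{-1}(s)\notin V_i$.

In either case $x\in\partial V_i$. So (1) improves to $|S\pm A|<|S|+m$, with the sign determined by the side. By Step 1, $S$ meets fewer than $m$ lines parallel to $u$, for each $u\in\{b-a,c-a\}$.

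Call two such parallel lines adjacent if their distance is at most $\delta$. They form a connected graph, so $\operatorname{dist}(s-s',\mathbb Ru)\le m\delta$ for all $s,s'\in S$. The maximum of the two seminorms $z\mapsto\operatorname{dist}(z,\mathbb Ru)$ is a norm on $\mathbb R^d$. Hence $\operatorname{diam}S\le C'm$, with $C'$ depending only on $A$.

Take $C=C'+2\delta$. Then $S\pm A$ has diameter at most $Cm-\delta$, so it reaches at most one pattern. Step 3 gives a contradiction. ∎

## 4. The other theorems of Schmidt and Strasser

This section is independent of Sections 2 and 3. We write $h$ for topological entropy.

### Positive entropy

**Theorem 5** ([SS, Theorem 5.2 and Corollary 5.3]). *We have $h(\Omega_A)>0$ if and only if $|A|\ge3$.*

The choice between two routes used below comes from [SS]. A maximal packing removes their case distinctions and gives the uniform bound $\frac15\log2$. For non-collinear $A$, a better constant is obtained in [E] from the solution of the honeycomb dimer model.

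*Proof.* The case $|A|=1$ is trivial. If $|A|=2$, translate so that $A=\{0,a\}$. Exactly one of $x$ and $x+a$ maps to $x+a$, so $\omega_x=\omega_{x+a}$. A cube of side $N$ therefore carries $2^{O(N^{d-1})}$ patterns, and $h=0$.

If $|A|\ge3$, translate so that $0,a,b\in A$ with $0<a<b$ lexicographically. Then $0,a,b$ are distinct modulo $c=a+b$. Put $T=\{0,a,b\}+\mathbb Zc$. Choose a maximal family of disjoint translates $T+q$, $q\in Q$, and let $P=Q+\mathbb Zc$. Independently for each $x\in P$, choose one of the routes
$$x\mapsto x+a\mapsto x+c\qquad\text{or}\qquad x\mapsto x+b\mapsto x+c,$$
and fix all unused points. Every choice gives an element of $\Pi_A$, so $\omega|_P\in\{a,b\}^P$ can be prescribed freely.

By maximality, $\mathbb Z^d=Q+T-T=P+\{0,\pm a,\pm2a\}$. Thus $P$ has lower density at least $1/5$, and $h\ge\frac15\log 2$. ∎

### Entropy in dimension one

Now let $d=1$ and $A=\{0,\dots,K\}$. For $\pi\in\Pi_A$ put
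$$R_n=\{m\le n:\pi(m)\ge n\}\subset[n-K,n].$$
Then $R_{n+1}$ arises from $R_n$ by deleting $\pi^{-1}(n)$ and adding $n+1$. So the *index*
$$l=|R_n|-1=|\{m<n:\pi(m)\ge n\}|$$
does not depend on $n$. It is called $a(\omega)$ in [SS].

Let $w_l(N)$ be the number of restrictions to $[1,N]$ of elements of $\Pi_A$ of index $l$. Then $h_l=\lim_N N^{-1}\log w_l(N)$ is the entropy of the subshift $\Omega_{K,l}$ of [SS].

**Theorem 6** ([SS, Theorem 3.3]). *For $0<l<K$ we have $(1-l/K)\log(l+1)\le h_l\le\log(l+1)$.*

The proof is essentially the count in [SS], without the recoding as a state graph.

*Proof.* Given $R_1$, choose $\pi^{-1}(n)\in R_n$ successively for $n=1,\dots,N+K$. These choices determine $\pi$ on $[1,N]$, so $w_l(N)\le2^{K+1}(l+1)^{N+K}$.

For the lower bound, build a permutation $\tau$ of $[1,K]$ as follows. For $j=1,\dots,K-l$, let $\tau^{-1}(j)$ be any of the $l+1$ unused points of $[1,j+l]$. Send the remaining points $i_1<\dots<i_l$ to $K-l+1,\dots,K$ in order. Since $t\le i_t\le K-l+t$, all displacements of $\tau$ lie in $[-l,K-l]$.

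Do this independently on consecutive blocks of length $K$. The map $x\mapsto\tau(x)+l$ lies in $\Pi_A$ and has index $l$, as one sees at $n=1$. There are $(l+1)^{K-l}$ choices per block. ∎

The next result strengthens [SS, Proposition 3.5], which is its final assertion. The proof uses the standard device of exchanging two matchings along an alternating path; compare [K] and [CSW].

**Proposition 7.** *The sequence $h_0,\dots,h_K$ is concave and symmetric. In particular, $h_{l-1}\le h_l$ for $1\le l\le K/2$.*

*Proof.* Let $\pi,\rho\in\Pi_A$ have indices $l-1$ and $l+1$. Put $\theta=\pi^{-1}\rho$ and $H=\{m\in\mathbb Z:m<0\}$. For each orbit $O$ of $\theta$ we have $\pi(O)=\rho(O)$. Exchanging $\pi$ and $\rho$ on $O$ therefore gives $\pi',\rho'\in\Pi_A$. Their indices are $l-1+f(O)$ and $l+1-f(O)$, where
$$f(O)=|\rho(O\cap H)\setminus H|-|\pi(O\cap H)\setminus H|.$$
Displacements are nonnegative, so $\rho(O\cap H)$ and $\pi(O\cap H)$ both meet $H$ in $\pi(O)\cap H$. Cancelling their common points and applying $\pi^{-1}$ gives
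$$f(O)=|\theta(O\cap H)\setminus H|-|(O\cap H)\setminus\theta(O\cap H)|.$$
This is the number of exits of $O$ from $H$ minus the number of entries. Exits and entries alternate, so $|f(O)|\le1$, and $f(O)=0$ if $O$ is finite. Since $\sum_O f(O)=2$, some infinite orbit $O$ has $f(O)=1$. For this orbit, both $\pi'$ and $\rho'$ have index $l$.

Let $I=[1,N]$ with $N>2K$, and let $B$ consist of the first $K$ and last $K$ points of $I$. The set $O$ is also an orbit of $\theta'=(\pi')^{-1}\rho'$. This map moves points by at most $K$, so its restriction to $I\setminus B$ is determined by $\pi'|_I$ and $\rho'|_I$. A point of $I$ lies in $O$ exactly when its forward $\theta'$-orbit reaches $B$ and first does so in $O\cap B$.

Thus $\pi'|_I$, $\rho'|_I$ and $O\cap B$ determine $O\cap I$, and hence $\pi|_I$ and $\rho|_I$. Consequently
$$w_{l-1}(N)\,w_{l+1}(N)\le4^K\,w_l(N)^2,$$
which gives concavity.

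Finally, if $\pi$ has index $l$, then $x\mapsto K-\pi(-x)$ lies in $\Pi_A$ and has index $|\{m>0:\pi(m)\le K\}|=K-l$. This involution shows that $h_l=h_{K-l}$. ∎

### Parity

**Theorem 8** ([SS, Theorem 4.1]). *Let $\pi\in\Pi_{\{0,\dots,K\}}$ have index $l$ and satisfy $\pi(x+p)=\pi(x)+p$ for all $x$, where $p\ge1$. Put*
$$\operatorname{inv}\pi=|\{(i,j):i<j,\ 0\le j<p,\ \pi(i)>\pi(j)\}|.$$
*Then the induced permutation of $\mathbb Z/p\mathbb Z$ has sign $(-1)^{\operatorname{inv}\pi+(p+1)l}$.*

In the notation of [SS], $\operatorname{inv}\pi=\mathsf c(p,\omega)$, and this sign is $(-1)^{a(\omega)}\mathsf s(p,\omega)$. The cocycle identity for $\mathsf s$ is immediate from its definition. The proof is the usual sorting argument for affine permutations; see [BB, §8.3].

*Proof.* We use induction on $\operatorname{inv}\pi$, which counts inversions modulo translation by $(p,p)$. If it is zero, then $\pi$ is increasing, so $\pi(x)=x+l$. The sign is then $(-1)^{(p-1)l}$, as required.

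Otherwise $\pi(i)>\pi(i+1)$ for some $i$, which forces $p\ge2$. Exchange the values of $\pi$ at $i+mp$ and $i+1+mp$ for every $m\in\mathbb Z$. Displacements stay in $[0,K]$, because
$$i+1\le\pi(i+1)<\pi(i)\le i+K.$$
The index, computed at $n=i$, does not change. The exchange preserves the order of every pair of positions other than the exchanged pairs, so $\operatorname{inv}\pi$ drops by one. The sign modulo $p$ is reversed, which completes the induction. ∎
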